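\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{enuma}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cmod}{\mathsf{mod}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\Ed}{\mathcal{E}^\dagger}
\newcommand{\Td}{T^\dagger}
\newcommand{\Md}{M^\dagger}

\title{Surface algebras from the ends of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of David-Roesler and Schiffler which realizes each surface algebra as the endomorphism algebra of a partial cluster-tilting object. The isomorphism is read off from a multiplication table indexed by the ends of the arcs. We also give direct proofs of their two companion theorems, on admissible cuts and on the geometric model for the module category.
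\end{abstract}
\maketitle

\section{Introduction}

Surface algebras are gentle algebras which David-Roesler and Schiffler \cite{DRS} obtain by cutting internal triangles of a triangulated surface without punctures. The purpose of this note is to simplify the proofs of the three theorems stated in the introduction of their paper.

Let $(S,M,T)$ be such a triangulated surface and $B_T$ its Jacobian algebra. Cutting an internal triangle opens one of its angles into a new boundary segment. After any number of cuts, one has a partial triangulation $\Td$ of a marked surface $(S,\Md)$, and the surface algebra $B_{\Td}$ is defined by the faces of $\Td$. The main theorem places this algebra in the cluster category of the new surface.

\begin{thmone}
For every cut $(S,\Md,\Td)$ of $(S,M,T)$, the arcs of $\Td$ form a partial cluster-tilting object of $\calc_{(S,\Md)}$, and
\[B_{\Td}\cong\End_{\calc_{(S,\Md)}}\Td .\]
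\end{thmone}

The proof in \cite{DRS} completes $\Td$ to a triangulation, applies Amiot's description of its endomorphism algebra, and follows the quiver and relations as the added arcs are removed one at a time. Baur and Coelho Sim\~oes \cite[Section 2]{BCS} treat all partial triangulations. They construct an auxiliary bound quiver from the completion and compare it with each side of the isomorphism.

We also complete $\Td$ and apply Amiot's theorem, but we never have to find the quiver or the relations of an endomorphism algebra. Apart from the idempotents, our algebras have a basis of pairs of ends of arcs which multiply as matrix units. Adding arcs does not change the existing products, so the isomorphism is the identity on basis elements. The description of gentle algebras by glued triangular matrices is known, see Burban and Drozd \cite{BD}. Demonet \cite{De} has obtained bases, and the compatibility with removing arcs, for a much larger family of algebras with more complicated relations.

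The second theorem concerns \emph{admissible} cuts, in which each internal triangle is cut. We write $D$ for the duality over the ground field.

\begin{thmtwo}
Let $(S,\Md,\Td)$ be an admissible cut of $(S,M,T)$, and put $B=B_{\Td}$. Then
\begin{enuma}
\item the quiver $Q_{\Td}$ is obtained from $Q_T$ by an admissible cut;
\item the global dimension of $B$ is at most two;
\item the tensor algebra of $\Ext^2_B(DB,B)$ over $B$ is isomorphic to $B_T$.
\end{enuma}
\end{thmtwo}

In \cite{DRS}, part (c) is deduced from Keller's work on Calabi--Yau completions of dg algebras \cite[Theorem 6.12]{Ke}. We obtain (b) and (c) from one explicit complex. Computing such tensor algebras from a bimodule resolution is an established method, developed in general by Grant and Iyama \cite{GI}. Here it takes a few lines, because no two relations share an arrow.

The third theorem compares $\cmod B_{\Td}$ with a category $\Ed$ of permissible arcs, whose morphisms are generated by pivots. The functor $H\colon\Ed\to\cmod B_{\Td}$ sends an arc to the string module of its crossings.

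\begin{thmthree}
Let $(S,\Md,\Td)$ be any cut of $(S,M,T)$.
\begin{enuma}
\item $H$ is faithful, and its essential image consists of the direct sums of string modules. It preserves irreducible morphisms and commutes with the Auslander--Reiten translations.
\item $H$ is an equivalence when $S$ is a disc.
\item $H$ is an equivalence when $B_{\Td}$ is representation-finite.
\end{enuma}
\end{thmthree}

The original argument passes through the arcs and the modules of the uncut surface, by means of three auxiliary functors. We stay on the cut surface. The dictionary between pivots and the hooks and cohooks of Butler and Ringel \cite{BR} is due to \cite{BZ,DRS,BCS}. Normalizing the endpoints (compare \cite{HZZ}) reduces its proof to two cases. Faithfulness and fullness then follow from one lemma on the powers of the radical. The idea of that lemma goes back to Riedtmann \cite{Ri}, see also \cite{BG,CLT,CC}; we prove the version that we need.

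No result of \cite{DRS} is used. Our external inputs are Theorems \ref{thm amiot} and \ref{thm BR} below, on which the original proofs also rest, and the Harada--Sai lemma. The computation of the Avella-Alaminos--Geiss invariant in \cite{DRS} is independent of the three theorems, and we do not revisit it.

Section \ref{sect 2} contains the definitions and the quoted results. Theorems 1 and 2 are proved in section \ref{sect 3}, and Theorem 3 in section \ref{sect 4}.

\section{Preliminaries and notation}\label{sect 2}

We work over an algebraically closed field $k$. Paths are composed from left to right, and modules are finite dimensional right modules.

\subsection{Surfaces and cuts}
Let $S$ be a compact connected oriented surface with non-empty boundary, and let $M\subset\partial S$ be a finite set meeting each boundary component. An \emph{arc} is a curve with endpoints in $M$ which does not cross itself and is homotopic neither to a point nor to a boundary segment. Curves are taken up to homotopy and reversal. A \emph{partial triangulation} is a set of pairwise non-crossing arcs, and a \emph{triangulation} is a maximal one. A triangulation $T$ divides $S$ into triangles, each with three distinct sides. A triangle is \emph{internal} if all its sides are arcs. Each arc has two distinct \emph{ends}, its germs at the endpoints, even when these endpoints coincide.

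Choose an angle of an internal triangle, with vertex $v$. The \emph{local cut} at this angle replaces $v$ by two neighboring marked points. The ends at $v$ on one side of the angle are attached to the first point, and those on the other side to the second. The triangle becomes a quadrilateral with one side on the boundary, called a \emph{quasi-triangle}, and the other faces keep their shape. A \emph{cut} $(S,\Md,\Td)$ is the result of local cuts in distinct internal triangles.

\subsection{Surface algebras}
Let $P$ be a triangulation or a cut of one. We orient $\partial S$ and the boundary of each face counterclockwise, that is, with the interior on the left.

\begin{dfn}
The vertices of the quiver $Q_P$ are the arcs of $P$. A face contributes an arrow $s\to t$ whenever the arc $t$ immediately follows the arc $s$ on its boundary. The algebra $B_P$ is the quotient of $kQ_P$ by the paths of length two whose arrows lie in the same face.
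\end{dfn}

Thus an internal triangle gives a $3$-cycle with three zero relations, and a quasi-triangle gives a path of length two which is a zero relation. For $P=T$ this is the Jacobian algebra of \cite{ABCP,LF}, and for $P=\Td$ it is the \emph{surface algebra} of \cite{DRS}. A local cut deletes the arrow of the chosen angle.

An oriented cycle without repeated vertices is \emph{chordless} if it is a full subquiver. Following the usage of \cite{DRS}, we count the $3$-cycle of an internal triangle as chordless even if one of its arrows has a parallel arrow. An \emph{admissible cut} of $Q_T$ deletes exactly one arrow from each chordless cycle, and no other arrows.

\subsection{Cluster categories}
Let $\calc_{(S,M)}$ be the generalized cluster category of $(S,M)$. It is constructed in \cite{Am} from the quiver with potential of a triangulation, and it does not depend on the triangulation by \cite{KY,LF}. Each arc determines an indecomposable object \cite{BZ}, and we identify a set of arcs with the direct sum of these objects. A \emph{partial cluster-tilting object} is a direct summand of a cluster-tilting object.

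\begin{thm}[\cite{Am,BZ}]\label{thm amiot}
Every triangulation $T$ is a cluster-tilting object of $\calc_{(S,M)}$. There is an isomorphism $B_T\cong\End_{\calc_{(S,M)}}T$ which takes the idempotent $e_s$ to the projection onto the summand $s$.
\end{thm}

\subsection{String modules}
A \emph{string} for $B_P$ is a walk $w$ in $Q_P$, written in arrows and their formal inverses, in which no two successive letters cancel or form a relation or the inverse of a relation. Equivalently, \emph{successive letters lie in different faces}. For a string of length zero at an arc, we assign one of the two adjacent faces to each end, and allow that end to be prolonged only in this face. The string module $M(w)$ has a basis vector for each visit of $w$ to a vertex, and the arrows act along the letters of $w$. We put $M(\varnothing)=0$.

To \emph{modify} $w$ at its terminal end means the following.
\begin{itemize}
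\item[(H)] If $wa^{-1}$ is a string for some arrow $a$, replace $w$ by the string $wa^{-1}u$, where the path $u$ is as long as possible. This adds a hook.
\item[(C)] Otherwise, take the longest terminal subword of inverse letters, possibly of length zero, and remove all its vertices together with the letters touching them. This deletes a cohook, or leaves $\varnothing$.
\end{itemize}
The initial end is modified by applying the same rule to $w^{-1}$. Let $w_1,w_2$ be the results of modifying $w$ at its two ends. Let $w_{12}$ be obtained from a non-empty $w_i$ by modifying the other end; the choice of $i$ does not matter. If $w_1=w_2=\varnothing$, put $w_{12}=\varnothing$. The \emph{canonical maps} $\phi_i\colon M(w)\to M(w_i)$ and $\psi_i\colon M(w_i)\to M(w_{12})$ fix the surviving basis vectors and kill the others.

We shall see in Lemma \ref{lem table} that $B_P$ is a finite dimensional gentle algebra, so the following theorem applies to it.

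\begin{thm}[\cite{BR}]\label{thm BR}\
\begin{enuma}
\item The indecomposable modules are the string modules and the band modules, and $M(w)\cong M(w')$ if and only if $w'=w^{\pm1}$. Band modules are fixed by the Auslander--Reiten translation $\tau$, occur in infinite families, and exist only if there are infinitely many strings.
\item For each string $w$, the sequence
\[M(w)\xrightarrow{\binom{\phi_1}{\phi_2}}M(w_1)\oplus M(w_2)
\xrightarrow{(\psi_1,\,-\psi_2)}M(w_{12})\longrightarrow0\]
is exact, its first map is minimal left almost split, and $M(w_{12})\cong\tau^{-1}M(w)$.
\end{enuma}
\end{thm}

Part (b) includes the injective modules, for which the first map is the quotient by the socle and $w_{12}=\varnothing$.

\section{Properties of surface algebras}\label{sect 3}

\subsection{Endomorphism algebras}
Let $P$ be a triangulation or a cut of one. For two ends $x,y$ of arcs of $P$, write $x<y$ if they lie at the same marked point and $y$ comes after $x$ when we turn clockwise around that point inside $S$. Since the marked points are on the boundary, this is a linear order at each of them.

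\begin{lemma}\label{lem table}
The algebra $B_P$ is gentle. It has a basis consisting of the idempotents $e_s$, for $s\in P$, and one element $[x,y]$ for each pair of ends $x<y$. If $x$ is an end of $s$ and $y$ is an end of $t$, then $[x,y]\in e_sB_Pe_t$, and
\begin{equation}\label{eq table}
[x,y]\,[x',y']=\begin{cases}[x,y']&\text{if }y=x',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The arrows are the pairs $x<y$ of consecutive ends. In the orientation of its face, an arrow leaves the terminal end of its source and arrives at the initial end of its target. The two faces adjacent to an arc orient it in opposite ways. Hence a path $ab$ is not a relation precisely when $b$ leaves the end at which $a$ arrives. The paths of positive length containing no relation are therefore the runs of consecutive ends $x<\dots<y$. Writing $[x,y]$ for this run gives the basis and \eqref{eq table}. Finally, an arc has two ends, and each end has at most one incoming and one outgoing arrow, so $B_P$ is gentle.
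\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $U$ be any triangulation of $(S,\Md)$ containing $\Td$, and let $e=\sum_{s\in\Td}e_s\in B_U$. By Theorem \ref{thm amiot}, $\Td$ is a summand of the cluster-tilting object $U$, and $\End\Td\cong eB_Ue$. By Lemma \ref{lem table}, the algebra $eB_Ue$ has as a basis the $e_s$ with $s\in\Td$ and the $[x,y]$ with $x<y$ ends of arcs of $\Td$, and the product is given by \eqref{eq table}. The same lemma gives this basis and this product for $B_{\Td}$.
\end{proof}

\subsection{Admissible cuts}
Suppose that the cut is admissible. Write the $3$-cycle of the $i$-th internal triangle of $T$ as $a_ib_ic_i$, where $c_i$ is the deleted arrow. All these arrows are distinct, since an arrow lies in only one face. We have
\[B=kQ_{\Td}/\langle a_ib_i\rangle,\qquad
B_T=kQ_T/\langle a_ib_i,\ b_ic_i,\ c_ia_i\rangle .\]

\begin{proof}[Proof of Theorem 2]
Part (a). We must show that every chordless cycle of $Q_T$ is one of the $a_ib_ic_i$. Since $B_T$ is finite dimensional, some two cyclically consecutive arrows of the cycle form a relation, and so belong to some $a_ib_ic_i$. A cycle which is a full subquiver then contains the third arrow too, and hence equals $a_ib_ic_i$.

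Part (b). Let $K=\bigoplus_s ke_s\cong B/\rad B$, and write $\otimes$ for $\otimes_K$. Let $V$ and $R$ be the subspaces of $kQ_{\Td}$ spanned by the arrows and by the paths $a_ib_i$, respectively. Consider the complex of bimodules
\begin{equation}\label{eq res}
0\to B\otimes R\otimes B\xrightarrow{d_2}B\otimes V\otimes B
\xrightarrow{d_1}B\otimes B\to B\to0,
\end{equation}
where the last map is the multiplication, and
\begin{align*}
d_1(1\otimes a\otimes1)&=1\otimes a-a\otimes1,\\
d_2(1\otimes a_ib_i\otimes1)&=1\otimes a_i\otimes b_i+a_i\otimes b_i\otimes1 .
\end{align*}
Applying $K\otimes_B-$ gives
\[0\to R\otimes B\to V\otimes B\to B\to K\to0,\]
with maps $a_ib_i\otimes q\mapsto a_i\otimes b_iq$ and $a\otimes q\mapsto aq$. The second map has image $\rad B$, and the basis of paths shows that its kernel is spanned by the $a_i\otimes b_iq$. The first map is injective, because no relation begins with $b_i$. So this is a projective resolution of $K$, which proves (b).

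Part (c). As a complex of left modules, \eqref{eq res} consists of projectives and is exact modulo the radical. It is therefore split exact, by Nakayama's lemma. Thus applying $DB\otimes_B-$ gives a projective resolution of the right module $DB$, compatible with the left action of $B$.

If $\omega$ is an arrow or a relation from $s$ to $t$, there is a bimodule isomorphism
\[Be_t\otimes_k e_sB\;\cong\;\Hom_B(DB\otimes k\omega\otimes B,\,B).\]
It sends $p\otimes q$ to the map $\varphi\otimes\omega\otimes r\mapsto\varphi(q)\,pr$, which we denote by $p\,\omega^*q$. The symbol $(a_ib_i)^*$ has the same source and target as $c_i$, so we call it $c_i$. Since
\[d_2(\varphi\otimes a_ib_i\otimes r)=\varphi\otimes a_i\otimes b_ir+\varphi a_i\otimes b_i\otimes r\]
and $(\varphi a_i)(q)=\varphi(a_iq)$, composition with $d_2$ sends $a_i^*$ to $b_ic_i$, sends $b_i^*$ to $c_ia_i$, and kills $a^*$ for every other arrow $a$. Hence $\Ext^2_B(DB,B)$ is the bimodule with generators $c_i$ and relations $b_ic_i=c_ia_i=0$. Its tensor algebra is obtained by adjoining these generators and relations to $B$, and this is $B_T$.
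\end{proof}

\section{The module categories of surface algebras}\label{sect 4}

In this section, $(S,\Md,\Td)$ is an arbitrary cut and $B=B_{\Td}$.

\subsection{Permissible arcs}
A \emph{generalized arc} is defined like an arc, except that it may cross itself. It is always drawn with the least possible number of crossings with $\Td$, and it is \emph{permissible} if it never traverses a quasi-triangle between opposite sides. If the last face of a generalized arc is a quasi-triangle, entered through the side $s$, we may slide the endpoint along the side opposite to $s$. These moves, at either end, generate the \emph{equivalence} of permissible arcs. The curves which cross nothing are regarded as \emph{zero}; they are the boundary segments, the arcs of $\Td$ and the diagonals of the quasi-triangles.

A permissible arc $\gamma$ cuts off an angle between any two consecutive crossings. The arrows of these angles form a walk $w(\gamma)$ in $Q_{\Td}$.

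\begin{lemma}\label{lem strings}
The map $\gamma\mapsto w(\gamma)$ is a bijection from the equivalence classes of non-zero permissible arcs to the strings up to inversion.
\end{lemma}

\begin{proof}
In the universal cover of $S$, the faces are glued along the arcs in the pattern of a tree, and the faces around a marked point form a path in this tree. The crossings of a lifted curve are the edges of the shortest route between the two paths belonging to its endpoints. So a non-zero generalized arc amounts to a non-backtracking sequence of crossings together with a vertex in each of the two extreme faces, not lying on the side crossed. This vertex is unique in a triangle. In a quasi-triangle there are two choices, and they are equivalent. Finally, the arc is permissible exactly when its crossings form a walk in $Q_{\Td}$, and the absence of backtracking says that successive letters lie in different faces.
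\end{proof}

\subsection{Pivots}
Suppose that $\gamma$ enters its last face $F$ through the side $s$, and let $s^-$ be the side preceding $s$ in $F$. We call this end of $\gamma$ \emph{normal} if its endpoint is the initial vertex of $s^-$. In a triangle this is automatic. In a quasi-triangle it selects, of the two equivalent endpoints, the one which is the counterclockwise neighbor of the other. We represent each non-zero class by the curve with two normal ends.

\begin{dfn}
A \emph{pivot} moves one endpoint $p$ of this representative along $\partial S$ to the next marked point $p^+$. We denote the two pivots of $\gamma$ by $\gamma_1$ and $\gamma_2$. Moving both endpoints gives the curve $\tau^-\gamma$.
\end{dfn}

These are the pivots of \cite[Definition 5.2]{DRS}, whose two cases are merged by the choice of representative.

\begin{lemma}\label{lem pivots}
Moving a normal end of $\gamma$ from $p$ to $p^+$ modifies $w=w(\gamma)$ at that end. Consequently $w(\gamma_i)=w_i$ and $w(\tau^-\gamma)=w_{12}$, where the zero curves correspond to $\varnothing$.
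\end{lemma}

\begin{proof}
We work in the universal cover, with $F$ and $s$ as above. A letter prolonging $w$ has to lie in $F$. So we are in case (H) if $s^-$ is an arc, with $a\colon s^-\to s$, and in case (C) if $s^-$ is a boundary segment.

In the first case, continue from $F$ across $s^-$ and across all later ends at $p$. This does not backtrack, and it reaches the face containing the boundary segment from $p$ to $p^+$. The vertex $p^+$ is not on the last arc crossed, so we have found the crossings of the new curve. The letters added are $a^{-1}u$, where $u$ runs through the ends at $p$ up to the last one. By Lemma \ref{lem table}, the path $u$ is maximal, and this is (H).

In the second case, $p^+$ is the initial vertex of $s$, and $F$ is the first face around $p^+$. The new sequence of crossings is the old one, stopped as soon as it reaches a face around $p^+$. Read backwards from $s$, the part removed is the longest stretch of $w$ which runs through consecutive ends at $p^+$. By Lemma \ref{lem table}, it is the longest terminal subword of inverse letters, and this is (C).

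If some $\gamma_i$ is non-zero, its unmoved end has the same extreme crossing as before and is still normal. Moving that end gives $w(\tau^-\gamma)=w_{12}$. If $\gamma_1$ and $\gamma_2$ are both zero, then $w$ has length zero and both ends are in case (C). Then $\tau^-\gamma$ is the arc $s$, which is zero.
\end{proof}

\subsection{The category $\Ed$ and the functor $H$}

\begin{dfn}
The additive $k$-linear category $\Ed$ has the classes of non-zero permissible arcs as its indecomposable objects. Its morphisms are generated by the pivots $f_i\colon\gamma\to\gamma_i$, subject to one relation
\[g_1f_1=g_2f_2\]
for each $\gamma$. Here $g_i\colon\gamma_i\to\tau^-\gamma$ is the pivot at the other end, and morphisms from or to a zero curve are zero. For $\delta\neq0$, we put $\tau^+\delta=\gamma$ if $\delta=\tau^-\gamma$ with $\gamma\ne0$, and $\tau^+\delta=0$ if there is no such $\gamma$.
\end{dfn}

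Set $H\gamma=M(w(\gamma))$, and let $H$ send each pivot to its canonical map, so that $Hf_i=\phi_i$ and $Hg_i=\psi_i$. By Lemma \ref{lem pivots} and Theorem \ref{thm BR}(b), this defines a functor $H\colon\Ed\to\cmod B$.

\begin{remark}
These are the values given to $H$ in the proof of \cite[Theorem 5.8]{DRS}. There $H$ is introduced by expressing a pivot of the cut surface as a sequence of pivots of the uncut surface, which is not always possible. In \cite[Example 5.12]{DRS}, the inclusion of projective modules $P(2)\to P(4)$ is a pivot. On the uncut annulus, however, the curve of $P(2)$ joins the two boundary components, whereas that of $P(4)$ has both endpoints on the outer one. The direct definition avoids this difficulty.
\end{remark}

The relations are homogeneous, so the morphisms of $\Ed$ are graded by the number of pivots. Let $\Ed_{<n}(\gamma,\delta)$ be the sum of the components of degree less than $n$. Let $\rad^n$ be the $n$-th power of the radical of $\cmod B$, with $\rad^0=\Hom_B$.

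\begin{lemma}\label{lem radical}
For all indecomposable objects $\gamma,\delta$ and all $n\ge0$, the functor $H$ induces a bijection
\[\Ed_{<n}(\gamma,\delta)\longrightarrow\Hom_B(H\gamma,H\delta)/\rad^n(H\gamma,H\delta).\]
\end{lemma}

\begin{proof}
We use induction on $n$, both sides being zero for $n=0$. Let $n\geq1$. Since $\binom{\phi_1}{\phi_2}$ is left almost split, the elements of $\rad^m(H\gamma,H\delta)$, for $m\ge1$, are the maps
\begin{equation}\label{eq factor}
r_1\phi_1+r_2\phi_2\qquad\text{with }r_i\in\rad^{m-1}(H\gamma_i,H\delta).
\end{equation}

\emph{Surjectivity.} Distinct classes give non-isomorphic indecomposable modules. So any map $H\gamma\to H\delta$ lies in the radical, after subtracting a scalar if $\gamma=\delta$. Write it as $r_1\phi_1+r_2\phi_2$. By induction, $r_i\equiv Hu_i$ modulo $\rad^{n-1}$ with $u_i\in\Ed_{<n-1}$, and $u_1f_1+u_2f_2$ is the required preimage.

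\emph{Injectivity.} Let $u\in\Ed_{<n}(\gamma,\delta)$ with $Hu\in\rad^n$. The degree zero part of $u$ vanishes, because $H$ sends pivots into the radical. This settles the case $n=1$. For $n\ge2$, write $u=u_1f_1+u_2f_2$ with $u_i\in\Ed_{<n-1}$, and write $Hu$ in the form \eqref{eq factor} with $m=n$. The exact sequence of Theorem \ref{thm BR}(b) provides a map $h\colon H\tau^-\gamma\to H\delta$ such that
\[Hu_1-r_1=h\psi_1,\qquad Hu_2-r_2=-h\psi_2 .\]
By surjectivity, $h\equiv Hz$ modulo $\rad^{n-2}$ for some $z\in\Ed_{<n-2}$. Then $u_1-zg_1$ and $u_2+zg_2$ belong to $\Ed_{<n-1}$, and $H$ sends them into $\rad^{n-1}$. They vanish by induction, and therefore $u=z(g_1f_1-g_2f_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Part (a). Each morphism between indecomposable objects lies in some $\Ed_{<n}$, so $H$ is faithful by Lemma \ref{lem radical}. Its essential image is given by Lemma \ref{lem strings}.

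In particular, the morphism spaces of $\Ed$ are finite dimensional. Hence the radical of $\Ed$ is its part of positive degree, and the square of the radical is its part of degree at least two. An irreducible morphism between indecomposable objects thus has zero component in degree zero and non-zero component in degree one. By Lemma \ref{lem radical} with $n=2$, its image lies in $\rad\setminus\rad^2$, so it is irreducible.

Lemma \ref{lem pivots} and Theorem \ref{thm BR}(b) give $H\tau^-\gamma\cong\tau^{-1}H\gamma$. Since $\tau$ fixes the band modules, it sends each non-projective string module to a string module. It follows that $H\tau^+\delta\cong\tau H\delta$ as well.

Part (c). If $B$ is representation-finite, there are no band modules, so $H$ is dense. The lengths of the indecomposable modules are bounded, so $\rad^n=0$ for large $n$ by the Harada--Sai lemma \cite[VI.1]{ARS}. Hence $H$ is full by Lemma \ref{lem radical}.

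Part (b). A disc has finitely many generalized arcs. By Lemma \ref{lem strings} and Theorem \ref{thm BR}(a), the algebra $B$ is then representation-finite, and (c) applies.
\end{proof}

\begin{remark}
For fixed $\gamma$ and $\delta$, the spaces $\rad^n(H\gamma,H\delta)$ are eventually equal to their intersection $\rad^\infty(H\gamma,H\delta)$. So, for every cut, Lemma \ref{lem radical} identifies $\Ed$ with the additive category of string modules modulo $\rad^\infty$.
\end{remark}

\end{document}
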